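# Two invariants of generic matrices: a short proof of the Reichstein–Vonessen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichstein and Vonessen proved that, in characteristic zero, the $\mathrm{GL}_m$-invariants in the universal division algebra of $m$ generic $n\times n$ matrices form a division algebra of degree $n$, provided $n\ge3$ and $2\le m\le n^2-2$. We prove this by writing down two invariants and evaluating them at one point. If $P$ is the orthogonal projection onto the span of the generic matrices, the invariants are $P(1)$ and $P(P(1)^2)$. We also recover their two theorems on $\mathrm{SL}_m$-invariants, and extend the statements about degree to positive characteristic.

## 1. Introduction

Let $k$ be a field and let $m,n\ge2$. Let $X_1,\dots,X_m$ be generic $n\times n$ matrices, and let $L$ be the field of rational functions in their $mn^2$ entries. Three subalgebras of $M_n(L)$ will concern us:

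- $G=k\{X_1,\dots,X_m\}$, the algebra of generic matrices;
- $T$, the trace ring, generated by $G$ and the traces of its elements;
- $D=UD(m,n)$, the ring of central fractions of $G$. By Amitsur's theorem it is a division algebra of degree $n$ over its centre $K\subset L$.

All algebras are unital. The group $\mathrm{GL}_m$ acts on $L$ by the linear substitutions $X_j\mapsto\sum_i g_{ij}X_i$. It acts entrywise on $M_n(L)$, preserving $G$, $T$ and $D$.

### Known results

Reichstein and Vonessen [RV] proved the following three theorems for $\operatorname{char}k=0$ and $2\le m\le n^2-2$. The first is their main theorem.

**Theorem A.** *If $n\ge3$, then $D^{\mathrm{GL}_m}$ is a division algebra of degree $n$.*

**Theorem B.** *The domain $G^{\mathrm{SL}_m}$ has PI-degree $n$.*

**Theorem C.** *Let $R$ be $G$, $T$, or the centre of either. Write $[d]$ for the homogeneous component of degree $d$, and put $\ell=(m-1)n^2-m^2+1$. Then*
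$$0<\limsup_{d\to\infty}\frac{\dim_kR^{\mathrm{SL}_m}[d]}{d^{\ell}}<\infty .$$

Their proof of Theorem A uses the theory of geometric actions [RV2] to reduce to the generic freeness of $\mathrm{PGL}_n$ on the Grassmannian of $m$-planes in $M_n$. Richardson's theorems and the no-name lemma give a reductive stabilizer in general position. A dimension count of fixed loci shows that this stabilizer is trivial, and a descent argument passes from $\bar k$ to $k$.

I know of no other proof of Theorem A. It is noted in [RV, §5] that generic freeness could also be approached through the Elashvili–Popov classification. Related results on generic stabilizers have since been obtained by Guralnick and Lawther [GL], for Grassmannians of irreducible modules, and by Chirvasitu and Wasilewski [CW], for operator systems.

### What is new

Let $\Gamma=(\operatorname{tr}X_iX_j)_{i,j}$ be the Gram matrix of the generic matrices. Define
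$$P(Y)=\sum_{i,j=1}^m(\Gamma^{-1})_{ij}\operatorname{tr}(YX_i)\,X_j,\qquad A=P(1),\qquad B=P(A^2).\tag{1}$$

**Theorem 1.** *Let $k$ be any field, $n\ge3$ and $2\le m\le n^2-2$. Then $\Gamma$ is invertible, and $A$ and $B$ are elements of $D^{\mathrm{GL}_m}$ that generate $M_n(L)$ as an $L$-algebra.*

Section 2 proves Theorem 1 in characteristic zero and deduces Theorem A. That section is the whole proof of the main theorem. Apart from textbook facts about $D$ and PI-degree, it uses only linear algebra. It needs no theory of algebraic groups, dimension count, case distinction or descent.

Sections 3 and 4 derive Theorems B and C. These deductions follow the strategy of [RV], but use none of its results.

Section 5 treats positive characteristic, which was left open in [RV, §1]. There we show that Theorem A holds over every field, and that Theorem B does too unless $m=n=\operatorname{char}k=2$. In that case Theorem B fails over every infinite field.

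The ingredients of (1) have precedents. Bardet, Otmani and Saeed-Taha [BOS] use the orthogonal projector as a basis-free description of a linear code. A canonical matrix with simple spectrum is used in [CW]. Li, Li, Qiao, Tao and Wang [LLQTW] study $n$-dimensional subspaces of $M_n(\mathbb F_q)$, for large $n$, on which the trace form has a one-dimensional radical. They pair a generator of the radical with an orthogonal projection of the identity, and control the centralizer of the pair by a probabilistic count. To my knowledge, the pair (1) and its evaluation below are new.

## 2. Proof of Theorem A

We use two textbook facts (see [Ro] or [S, Chapter 14]).

1. We have $D\otimes_KL=M_n(L)$. So the trace of an element of $D$ is its reduced trace, and lies in $K$.
2. A subalgebra of $D$ that spans $M_n(L)$ over $L$ has the same multilinear identities as $M_n(L)$, so it has PI-degree $n$. For a division algebra, the PI-degree is the degree (Kaplansky).

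Orthogonality always refers to the nondegenerate symmetric form $\langle y,z\rangle=\operatorname{tr}(yz)$. Matrix units are written $e_{ij}$. In this section $\operatorname{char}k=0$, $n\ge3$ and $2\le m\le n^2-2$.

**Step 1: a test point.** Let $s=\operatorname{diag}(1,2,\dots,n)$. Let $t$ be the matrix with diagonal $(1,-2,1,0,\dots,0)$ and all off-diagonal entries equal to $1$. Then
$$\langle t,1\rangle=1-2+1=0,\qquad\langle t,s\rangle=1-4+3=0,\qquad\langle t,s^2\rangle=1-8+9=2.\tag{2}$$
The matrices $s$ and $t$ generate $M_n(k)$, because each $e_{ii}$ is a polynomial in $s$, and $e_{ii}te_{jj}=e_{ij}$ for $i\ne j$.

The trace form is positive definite on rational symmetric matrices, so it is nondegenerate on $U=\operatorname{span}_{\mathbb Q}(1,s,s^2,t)$. Hence it is nondegenerate on $U^\perp\subset M_n(\mathbb Q)$, and
$$\dim U^\perp\ge n^2-4\ge m-2.$$
Take $m-2$ members $u_3,\dots,u_m$ of an orthogonal basis of $U^\perp$, and put
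$$x=(s,t,u_3,\dots,u_m).$$
The Gram matrix $\Gamma(x)$ is diagonal and invertible. Thus $\Gamma$ is invertible, and $A$ and $B$ are defined at $x$.

**Step 2: invariance.** The map $P$ is the orthogonal projection of $M_n(L)$ onto $W=LX_1+\dots+LX_m$. Each $g\in\mathrm{GL}_m$ preserves $W$. It also preserves $W^\perp$, since $\langle gy,gz\rangle=g\langle y,z\rangle$. Hence $g$ commutes with $P$. By (1) and Fact 1, $P(D)\subset D$. So $P$ maps $D^{\mathrm{GL}_m}$ to itself, and therefore $A,B\in D^{\mathrm{GL}_m}$.

**Step 3: evaluation.** The $u_i$ are orthogonal to $1$ and $s^2$. So (1) and (2) give
$$A(x)=\alpha s,\qquad B(x)=\alpha^2\left(\frac{\operatorname{tr}s^3}{\operatorname{tr}s^2}\,s+\frac{2}{\operatorname{tr}t^2}\,t\right),\qquad\text{where }\ \alpha=\frac{\operatorname{tr}s}{\operatorname{tr}s^2}\ne0 .$$
These two matrices have the same span as $s$ and $t$, so they generate $M_n(k)$.

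**Step 4: conclusion.** Choose $n^2$ words in $A,B$ whose values at $x$ are linearly independent. The determinant of their coordinates is a rational function that is nonzero at $x$. So these words form a basis of $M_n(L)$, which proves Theorem 1 in characteristic zero.

The fixed ring $D^{\mathrm{GL}_m}$ is a division algebra containing this basis. By Fact 2 it has degree $n$. This proves Theorem A. ∎

## 3. Proof of Theorem B

We clear the denominators in $A$ and $B$, and then remove the traces. The argument works over any field for which Theorem 1 holds, provided $\operatorname{char}k\ne2$ when $n=2$.

Let $T'$ be the algebra generated by $G$ and the products $\operatorname{tr}(u)\operatorname{tr}(v)$ with $u,v\in G$. In characteristic zero $T'=T$, as one sees by taking $v=1$.

**Clearing denominators.** The polynomial $\delta=\det\Gamma$ is $\mathrm{SL}_m$-invariant. For $n\ge3$ put
$$a=\delta^2A,\qquad b=\delta^4B.$$
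Expand $\delta$, $\delta A$ and $\delta^3B=\delta P((\delta A)^2)$ by (1) and Cramer's rule. Every term is an element of $G$ times a product of $m$, $m$ and $3m$ traces, respectively. So every term of $a$ and $b$ has an even number of traces, and $a,b\in T'$.

If $n=2$, then $m=2$, and we put $a=\delta^2A$ and $b=X_1X_2-X_2X_1$. At the point $(e_{11},e_{12}+e_{21})$ we have $\delta=2$, $a=4e_{11}$ and $b=e_{12}-e_{21}$. These two matrices generate $M_2(k)$, so the argument of Step 4 applies.

In both cases:

$(*)$ *$a$ and $b$ are homogeneous $\mathrm{SL}_m$-invariant elements of $T'$, and the words in them span $M_n(L)$ over $L$.*

**Removing traces.** We use a classical device of Razmyslov (see [Ro, Chapter 1]). Put $N=n^2$ and consider the Capelli polynomial
$$c(y;z)=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,z_0\,y_{\sigma(1)}\,z_1\cdots y_{\sigma(N)}\,z_N .$$
It does not vanish on $M_n(L)$. Indeed, let the $y_i=e_{p_iq_i}$ be all the matrix units, and take $z_0=e_{1p_1}$, $z_i=e_{q_ip_{i+1}}$ for $0<i<N$, and $z_N=e_{q_N1}$. Only $\sigma=1$ contributes, and the value is $e_{11}$.

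As a function of $y$, the polynomial $c$ is alternating and multilinear in $N$ vectors of an $N$-dimensional space. The operator $y\mapsto uyv$ on that space has trace $\operatorname{tr}(u)\operatorname{tr}(v)$. Therefore
$$\operatorname{tr}(u)\operatorname{tr}(v)\,c(y;z)=\sum_{i=1}^Nc(y_1,\dots,uy_iv,\dots,y_N;z).\tag{3}$$

Let $I\subset G$ be the $k$-span of the values of $c$ on $G$. It is an ideal of $G$, and by (3) it is also an ideal of $T'$. By multilinearity it contains all values of $c$ on $T'$.

By $(*)$, some value $f$ of $c$ on words in $a,b$ is nonzero. This $f$ is a homogeneous $\mathrm{SL}_m$-invariant element of $I$, and it is invertible in $D$. The elements $fw$, with $w$ a word in $a,b$, lie in $G^{\mathrm{SL}_m}$ and span $fM_n(L)=M_n(L)$. By Fact 2, $G^{\mathrm{SL}_m}$ has PI-degree $n$. ∎

## 4. Proof of Theorem C

Here $\operatorname{char}k=0$. Since $\mathrm{SL}_m(k)$ is Zariski dense in $\mathrm{SL}_m$, extending the field does not change the dimensions in question. So assume that $k$ is algebraically closed.

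Let $H=\mathrm{SL}_m\times\mathrm{PGL}_n$ act on $V=M_n(k)^m$, the second factor by simultaneous conjugation. Put $C=k[V]^H$. We use three classical results.

- **Procesi** [P, Theorem 2.1]. The algebra $T$ consists of all $\mathrm{PGL}_n$-equivariant polynomial maps $V\to M_n(k)$. Hence $T^{\mathrm{SL}_m}=(k[V]\otimes M_n(k))^H$, and this contains $C$.
- **Hilbert** [PV, §3]. Since $H$ is reductive, $C$ is finitely generated and $(k[V]\otimes M_n(k))^H$ is a finite $C$-module.
- **Rosenlicht** [PV, §§2–3]. The transcendence degree of $k(V)^H$ is the codimension of a general orbit. This field is the fraction field of $C$, because $H$ has no nontrivial characters.

At a general point $x\in V$, the components of $x$ are linearly independent, and $a(x),b(x)$ generate $M_n(k)$ by $(*)$. If $(g,h)\in H$ fixes $x$, then $h$ centralizes $a(x)$ and $b(x)$. So $h=1$, and then $g=1$ by linear independence. Consequently
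$$\dim C=mn^2-(m^2-1)-(n^2-1)=\ell+1.$$

By graded Noether normalization, $C$ is finite over a polynomial ring $S=k[\theta_0,\dots,\theta_\ell]$, with all $\theta_i$ homogeneous of one degree $q>0$. Thus $T^{\mathrm{SL}_m}$ is a finite graded $S$-module, and
$$\dim R^{\mathrm{SL}_m}[d]\le\dim T^{\mathrm{SL}_m}[d]=O(d^\ell).$$

For the lower bound, take $f\in I$ from Section 3. Its determinant $\zeta$ is a nonzero homogeneous $\mathrm{SL}_m$-invariant scalar. The Cayley–Hamilton theorem and Newton's identities give $\zeta\in fT\subset I$. Hence $\zeta S\subset I$ consists of invariant scalar elements of $G$, so $\zeta S\subset R^{\mathrm{SL}_m}$ for each of the four rings $R$. Therefore
$$\dim R^{\mathrm{SL}_m}[\deg\zeta+qj]\ge\binom{j+\ell}{\ell}\qquad(j\ge0),$$
and the upper limit is positive. ∎

## 5. Positive characteristic

This section is not needed for the theorems of [RV]. We prove Theorem 1 when $\operatorname{char}k=p>0$. Theorem A then follows as in Section 2, and Theorem B follows by Section 3 unless $m=n=p=2$.

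Steps 2 and 4 do not depend on the characteristic, and they allow a test point over $\bar k$. So it suffices to find a nondegenerate $m$-dimensional subspace $W\subset M_n(\bar k)$, with orthogonal projection $P_W$, such that
$$A_W=P_W(1)\quad\text{and}\quad B_W=P_W(A_W^2)$$
generate $M_n(\bar k)$. Any basis of $W$ is then a test point.

**Reduction to dimensions 2 and 3.** From $P_{W^\perp}=\mathrm{id}-P_W$ and $P_W(A_W)=A_W$ we get
$$A_{W^\perp}=1-A_W,\qquad B_{W^\perp}=1-A_W+A_W^2-B_W.$$
So $W$ and $W^\perp$ yield the same algebra, and we may assume $m\le n^2/2$.

Put $r=e_{12}+e_{23}+\dots+e_{n-1,n}+e_{n1}$ and $r'=e_{21}$. Both are orthogonal to all diagonal matrices. Since $n\ge3$,
$$\langle r,r\rangle=\langle r',r'\rangle=0,\qquad\langle r,r'\rangle=1.$$
Let $E$ be the span of $r$, $r'$ and the diagonal matrices. We will find nondegenerate subspaces $W_0\subset E$ of dimensions 2 and 3 such that:

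$(**)$ *$A_{W_0}$ is diagonal with distinct entries, and the coefficient of $r$ in $B_{W_0}$ is nonzero.*

Such a pair generates all the $e_{ii}$, then $e_{12},e_{23},\dots,e_{n1}$, and hence $M_n(\bar k)$.

To reach the other dimensions, put $e'_{ij}=e_{ij}-\langle e_{ij},r\rangle r'$ for $i\ne j$ and $\{i,j\}\ne\{1,2\}$. These vectors lie in $E^\perp$ and have the same inner products as the $e_{ij}$. So the $\binom n2-1$ planes $\operatorname{span}(e'_{ij},e'_{ji})$ are nondegenerate and mutually orthogonal. Adding any of them to $W_0$ does not change the projection of a diagonal matrix, so it changes neither $A_{W_0}$ nor $B_{W_0}$. This reaches every dimension from $2$ to $n^2-n+1$, which exceeds $n^2/2$.

**Dimension 3.** Choose a diagonal matrix $s$ with distinct entries and with $\operatorname{tr}s\ne0\ne\operatorname{tr}s^2$. Put $\alpha=\operatorname{tr}s/\operatorname{tr}s^2$ and $\beta=\operatorname{tr}s^3/\operatorname{tr}s^2$. Since $1,s,s^2$ are linearly independent, there is a diagonal matrix $h$ with
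$$\langle h,1\rangle=\langle h,s\rangle=0,\qquad\langle h,s^2\rangle=1.$$
The space $W_0=\operatorname{span}(s,r,h+r')$ has Gram determinant $-\operatorname{tr}s^2\ne0$. Pairing with its three basis vectors shows that $P_{W_0}(1)=\alpha s$ and $P_{W_0}(s^2)=\beta s+r$. So $(**)$ holds.

**Dimension 2, $p\ne2$.** With the same $s$ and $h$, put $t=h+r+\lambda r'$, choosing $\lambda$ so that $\langle t,t\rangle=\langle h,h\rangle+2\lambda=1$. Then $s,t$ is an orthogonal basis of a nondegenerate space $W_0$. We have $P_{W_0}(1)=\alpha s$ and $P_{W_0}(s^2)=\beta s+t$, so $(**)$ holds.

**Dimension 2, $p=2$.** Since $n\ge3$, none of the polynomials $s_1$, $s_i-s_j$ $(i\ne j)$ and $\sum s_i^3$ vanishes identically on the hyperplane $\sum s_i=0$. For the last one, evaluate at $(1,\omega,\omega^2,0,\dots,0)$, where $\omega$ is a primitive cube root of unity. After scaling, we obtain a diagonal matrix $s$ with distinct entries, first entry $1$, $\operatorname{tr}s=0$ and $\operatorname{tr}s^3\ne0$.

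Put $t=e_{11}+r$ and $W_0=\operatorname{span}(s,t)$. Then
$$\langle s,s\rangle=(\operatorname{tr}s)^2=0=\langle1,s\rangle,\qquad\langle s,t\rangle=1=\langle1,t\rangle.$$
So $W_0$ is nondegenerate and $P_{W_0}(1)=s$. Pairing with $s$ shows that the coefficient of $t$ in $P_{W_0}(s^2)$ is $\operatorname{tr}s^3\ne0$. Thus $(**)$ holds, and Theorem 1 is proved over every field. ∎

**The exceptional case.** If $m=n=p=2$ and $k$ is infinite, then $G^{\mathrm{SL}_2}$ is commutative, so Theorem B fails.

To see this, note that by density the invariants are also invariant under $\mathrm{SL}_2(\bar k)$. Every pair $(x_1,x_2)$ over $\bar k$ is $\mathrm{SL}_2$-equivalent to one with $\operatorname{tr}x_1=0$. So it suffices to show that the values of the invariants commute at a general pair of this kind. For such a pair put
$$\lambda=\frac{\operatorname{tr}(x_1x_2)}{\det x_1},\qquad h=\lambda x_1+\operatorname{tr}(x_2)\cdot1.$$
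The Cayley–Hamilton identity and its polarization give $x_1^2=\det x_1$ and $x_1x_2+x_2x_1=\operatorname{tr}(x_2)x_1+\operatorname{tr}(x_1x_2)$. Hence $hx_1=x_1h$ and $hx_2=(x_2+\lambda x_1)h$. For $F\in G^{\mathrm{SL}_2}$ it follows that
$$hF(x_1,x_2)=F(x_1,x_2+\lambda x_1)\,h=F(x_1,x_2)\,h.$$
So all these values lie in the centralizer of the nonscalar $2\times2$ matrix $h$, which is commutative.
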